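# A short proof of Ducros's theorem on the reduction of affinoid spaces in families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ducros proved a substitute for the reduced fibre theorem for flat morphisms of Berkovich affinoid spaces, assuming neither strictness nor equidimensionality. We give a much shorter proof of the full statement. The main idea is to lift, along with the equations of the reduction, the relations between those equations. An ultrafilter replaces the theory of reduction of germs.

## 1. Introduction

### The theorem

Let $k$ be a complete non-archimedean field and $\Gamma\subset\mathbf R_{>0}$ a divisible subgroup with $\Gamma\cdot|k^\times|\neq\{1\}$. An affinoid algebra is *$\Gamma$-strict* if it is an admissible quotient of some $k\{T/r\}$ with $r\in\Gamma^n$. We write $\|\cdot\|$ for spectral seminorms and
$$\widetilde A=\bigoplus_{\gamma\in\Gamma}\{\|a\|\le\gamma\}/\{\|a\|<\gamma\}$$
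for Temkin's graded reduction. The class of $a$ in degree $\gamma$ is $[a]_\gamma$, or $\tilde a$ when $\gamma=\|a\|$. For $r\in\Gamma^n$, the spectral seminorm of $A\{T/r\}$ is $\max_J\|a_J\|r^J$, and its reduction is $\widetilde A[T]$ with $\deg T_i=r_i$.

Let $H$ be a complete field. Nonzero elements $a_1,\dots,a_m$ of an ideal $J\subset H\{T/r\}$ *strongly generate* $J$ if every $f\in J$ can be written $\sum b_ia_i$ with $\|b_i\|\|a_i\|\le\|f\|$.

Call a morphism of finite presentation *split* if:

- **(S1)** it is flat with geometrically reduced fibres;
- **(S2)** the irreducible components of its fibres are geometrically irreducible;
- **(S3)** its source has a finite open cover $(\Omega_j)$ such that each $\Omega_j$ meets each fibre in the empty set or in a connected component.

This makes sense for schemes, where it is stable under base change. It also makes sense for *graded spectra*, the subspaces of homogeneous primes. There "geometrically" refers to extensions of graded fields.

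Following [Duc19, §3], a presentation $B=A\{T/r\}/(a_1,\dots,a_m)$ with $r\in\Gamma^n$ is *$\Gamma$-sympathique* if:

- **(P1)** $\rho_i:=\|a_i\|$ lies in $\Gamma$, and for every $z\in\mathscr M(A)$ the image $a_i(z)\in\mathscr H(z)\{T/r\}$ has norm $\rho_i$;
- **(P2)** for every $z$, the $a_i(z)$ strongly generate the ideal that they generate;
- **(P3)** $\widetilde A\to\widetilde A[T]/(\tilde a_1,\dots,\tilde a_m)$ induces a split morphism of graded spectra.

**Theorem (Ducros).** *Let $Y=\mathscr M(B)\to X=\mathscr M(A)$ be a flat morphism of $\Gamma$-strict $k$-affinoid spaces with geometrically reduced fibres. There are finitely many morphisms $X_i\to X_i'\to X$ of $\Gamma$-strict affinoid spaces such that:*

1. *the images of the $X_i$ cover $X$;*
2. *$X_i'\to X$ is quasi-étale, and $X_i\to X_i'$ is finite, flat and radicial;*
3. *$X_i=X'_i$ if $\mathscr H(x)$ is nontrivially valued for every $x\in X$;*
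4. *$Y\times_XX_i$ has a $\Gamma$-sympathique presentation over $X_i$.*

For an affinoid $U\to X$, let $A_U$ and $B_U$ be the algebras of $U$ and $Y\times_XU$. Flatness is meant as in [Duc18, Ch. 4]: the maps of local rings are flat after every base change and ground field extension. We use only this consequence:

**(F)** *For every affinoid $U\to X$ and every complete extension $K/k$, the ring map $A_U\hat\otimes_kK\to B_U\hat\otimes_kK$ is flat.*

It follows because the local rings of an affinoid space are flat over its algebra, and every prime ideal comes from a point [Ber93, §2.1].

### Previous work and what is new

For $\Gamma=\{1\}$ and constant relative dimension, the theorem follows from the reduced fibre theorem of Bosch, Lütkebohmert and Raynaud [BLR]. Temkin [Tem10, §3.5] gave a valuative proof of the version of that theorem for schemes. To my knowledge, [Duc19] is the only proof of the general statement.

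We keep its outline: fix a point and a graded valuation, normalize, and spread out. The new elements are the following.

- **Lifting relations.** The delicate point is (P2) on the neighbouring fibres. Ducros follows their irreducible components and dimensions. This needs the theorem on images of flat morphisms and an appendix on relative dimension. We lift finitely many syzygies instead.
- **An ultrafilter.** It supplies the point, the valuation and the compactness argument at once. We also enlarge a given presentation rather than build a new embedding. Reduction of germs and the theory of boundaries are then unnecessary.
- **Algebraically closed fields and ordinary spectra.** With these, the two finiteness statements we need have short direct proofs. We do not need the Schauder basis construction of [Duc19], a theory of graded schemes, or the reduced fibre theorem over valuation rings, which [Duc19] imports from [Tem10].

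No result of [Duc19] or [BLR] is used.

### Results used

Besides the foundations in [Ber90] and [Ber93, §2.1], we use five results. Each is also an input of [Duc19], the fourth in its form for algebras.

**(I1) Stability** [Kuh, Thm 1.1]. A valued field $E$ is *defectless* if $[M:E]=\sum_we_wf_w$ for every finite extension $M$, where $w$ runs over the extensions of the valuation. If $\ell$ is an algebraically closed valued field of any rank, then $\ell(\theta_1,\dots,\theta_d)$ is defectless for every Gauss valuation $\sum c_I\theta^I\mapsto\max v(c_I)\lambda^I$. The radii $\lambda_i$ need not lie in $v(\ell^\times)$.

**(I2) Grauert–Remmert** [BGR, 3.6.2 and 6.4.3, Thm 1]. Let $L$ be the completion of a defectless field with a nontrivial real absolute value. Let $C$ be a reduced strictly $L$-affinoid algebra with $\|C\|\subset|L|$. Then there is a homomorphism $L\{S_1,\dots,S_p\}\to C$ under which every $c$ has a preimage of norm $\|c\|$.

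**(I3)** [Tem04, Prop. 3.1]. An admissible surjection of affinoid algebras induces a finite map of $\mathbf R_{>0}$-graded reductions.

**(I4)** [Nag], [Stacks, Tag 053E]. If $O$ is a valuation ring, a finite $O[T]$-module without $O$-torsion is finitely presented.

**(I5)** [EGA, §9.5, 9.7.7, 11.2.6]. For a morphism of schemes of finite presentation, the following conditions on fibres are constructible on the base: being geometrically reduced, geometrically irreducible or geometrically connected; and a given constructible subset being empty, dense or closed in the fibre. Flatness over a filtered colimit of rings holds at a finite stage.

### Forgetting the grading

We treat graded rings as ordinary rings. Since $\Gamma$ is ordered, the usual facts hold:

- Reducedness and primality can be tested on homogeneous elements.
- The homogeneous elements of a prime $\mathfrak q$ generate a prime $\mathfrak q^*$. In particular, minimal primes are homogeneous.
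- Idempotents of a reduced graded ring have degree $1$.
- The integral closure of a graded ring in a graded algebra is graded [HS, Thm 2.3.2].

**Lemma 1.** *Let $P\to Q$ be a map of graded rings. If $\operatorname{Spec}Q\to\operatorname{Spec}P$ is split, so is the morphism of graded spectra.*

*Proof.* Flatness is inherited. Let $\xi$ be a homogeneous prime of $P$, let $F'$ be a graded field containing its graded residue field, and put $N=Q\otimes_PF'$. Being free over the domain $F'$, the ring $N$ embeds in $N'=N\otimes_{F'}\operatorname{Frac}F'$. Now $\operatorname{Spec}N'$ is a scalar extension of the ordinary fibre at $\xi$, so $N$ is reduced.

The graded spectrum of $N$ is a subspace of $\operatorname{Spec}N'$ containing all the generic points. Two irreducible components that meet at $\mathfrak q$ also meet at $\mathfrak q^*$. So the irreducible and connected components of this subspace are the traces of those of $\operatorname{Spec}N'$. Since $F'$ is arbitrary, this gives (S2). The traces of the $\Omega_j$ give (S3). ∎

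## 2. Strong generators and syzygies

Let $H$ be a complete field and $r\in\Gamma^n$. Given weights $\rho\in\Gamma^m$, we norm $H\{T/r\}^m$ by $\max\|b_i\|\rho_i$. For a submodule $M$, the classes $[g]_\gamma$ with $g\in M$ form a graded submodule $\widetilde M\subset\widetilde H[T]^m$. We write $\operatorname{Syz}(a)$ for the module of relations $\{b:\sum b_ia_i=0\}$.

The next lemma is a form of the standard basis criterion of Hironaka and Buchberger. See [CVV] for Gröbner bases in Tate algebras.

**Lemma 2.** *Let $J\subset H\{T/r\}$ be an ideal, and let $a_1,\dots,a_m\in J$ have norms $\rho_i\in\Gamma$.*

*(a) If the $\tilde a_i$ generate $\widetilde J$, then the $a_i$ strongly generate $J$.*

*(b) The $a_i$ strongly generate $(a_1,\dots,a_m)$ if and only if $\widetilde{\operatorname{Syz}(a)}=\operatorname{Syz}(\tilde a)$.*

*Proof.* Fix a monomial order on a weighted free module. For $g\ne0$, let $g^0$ be the finite sum of the terms of $g$ of maximal norm, and let $\operatorname{lm}g$ be the largest monomial in $g^0$. By Dickson's lemma, any submodule $M$ contains $g_1,\dots,g_l$ such that every $\operatorname{lm}g$ with $0\neq g\in M$ is a multiple of some $\operatorname{lm}g_j$.

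Every $f$ in the free module can be written
$$f=\sum b_jg_j+h,\qquad \|b_j\|\|g_j\|\le\|f\|,\quad\|h\|\le\|f\|,$$
where no monomial of $h$ is a multiple of any $\operatorname{lm}g_j$. To see this, divide each term of $f$ by the polynomials $g_j^0$ using the ordinary division algorithm. This does not increase norms, so the results can be summed. Replacing $g_j^0$ by $g_j$ creates an error of norm at most $\epsilon\|f\|$, with $\epsilon<1$ independent of $f$. Now iterate.

If $g\in M$ and $\|h-g\|<\|h\|$, then $\operatorname{lm}h=\operatorname{lm}g$, which is impossible. So $h$ has minimal norm in $f+M$. In particular $h=0$ if $f\in M$.

(a) Take $M=J$ and scale the $g_j$ to have norms in $\Gamma$. By hypothesis, $g_j$ differs by an element of smaller norm from some $\sum_i b_{ji}a_i$ with $\|b_{ji}\|\rho_i\le\|g_j\|$. Replace $g_j$ by this sum, which has the same norm and leading monomial, and divide.

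(b) The inclusion $\subset$ always holds. Suppose that the $a_i$ generate strongly, and let $[b]_\gamma\in\operatorname{Syz}(\tilde a)$. Then $\|\sum b_ia_i\|<\gamma$, so $\sum b_ia_i=\sum b'_ia_i$ with $\|b'\|<\gamma$. The syzygy $b-b'$ lifts $[b]_\gamma$.

Conversely, suppose that all syzygies lift. Write $f=\sum b_ia_i$ with $b$ of minimal norm modulo $\operatorname{Syz}(a)$. If $\|b\|>\|f\|$, scale so that $\|b\|\in\Gamma$. Then $\tilde b\in\operatorname{Syz}(\tilde a)$, and subtracting a lift of $\tilde b$ decreases $\|b\|$. This contradicts minimality. ∎

## 3. One geometric fibre

In §§3–4, $K$ is a complete algebraically closed field, possibly trivially valued, and $F=\widetilde K$.

**Proposition 3.** *Let $\phi:K\{T/r\}\to C$ be an admissible surjection with kernel $J$, where $r\in\Gamma^n$ and $C$ is reduced. Then $\tilde\phi:F[T]\to\widetilde C$ is finite. If $\tilde\phi$ is surjective, its kernel is $\widetilde J$.*

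*Proof.* By (I3), the nonzero values of $\|\cdot\|$ on $C$ lie in finitely many cosets of $|K^\times|r^{\mathbf Z^n}$. Since $\|c^j\|=\|c\|^j$, they lie in the divisible group $|K^\times|\Gamma$. Rescaling the generators given by (I3) into degrees in $\Gamma$ proves the first assertion.

Choose a nontrivial subgroup of $\mathbf R_{>0}$, finitely generated over $|K^\times|$, that contains these values and the $r_i$. As $|K^\times|$ is divisible, this group has the form $|K^\times|\times s_1^{\mathbf Z}\times\dots\times s_d^{\mathbf Z}$. Let $L$ be the completion of $K(\Theta_1,\dots,\Theta_d)$ for the Gauss norm with radii $s$.

The algebra $C_L=C\hat\otimes_KL$ consists of Laurent series $\sum c_I\Theta^I$, with spectral norm $\max\|c_I\|s^I$. It is reduced and strictly $L$-affinoid, and $\|C_L\|\subset|L|$. By (I1), there is a map $\psi:L\{S\}\to C_L$ as in (I2).

Suppose that $\tilde\phi$ is surjective. Approximating the finitely many terms of norm $1$ in $\psi(S_i)$, we find $b_i\in L\{T/r\}$ with $\|b_i\|\le1$ and $\|\psi(S_i)-\phi_L(b_i)\|\le\epsilon<1$. If $c=\psi(P)$ with $\|P\|=\|c\|$, then
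$$\|P(b)\|\le\|c\|,\qquad\|c-\phi_L(P(b))\|\le\epsilon\|c\|.$$
By iteration, every $c\in C_L$ has a preimage under $\phi_L$ of norm $\|c\|$. Taking the coefficient of $\Theta^0$ gives the same statement for $\phi$.

Finally, if $[f]_\gamma\in\ker\tilde\phi$, then $\phi(f)=\phi(f')$ for some $f'$ with $\|f'\|<\gamma$. Hence $[f]_\gamma=[f-f']_\gamma\in\widetilde J$. The reverse inclusion is clear. ∎

## 4. Normalization over a graded valuation ring

Every nonzero homogeneous element of $F$ is invertible and has homogeneous roots of all orders. The degree $1$ part $\ell$ of $F$ is an algebraically closed field.

Let $V\subset F$ be a *graded valuation ring*: a graded subring containing $c$ or $c^{-1}$ for every homogeneous $c\ne0$. It defines a valuation $v$ on homogeneous elements, written multiplicatively, with divisible value group.

If $w$ is a valuation on the homogeneous elements of a graded domain, Gauss's lemma shows that $w^*(\sum f_\gamma)=\max w(f_\gamma)$ is a valuation on the whole ring. Extend $v$ in this way to $F$, and then to the field $E=\operatorname{Frac}F$. The valuation ring $O\subset E$ is the localization of $V$ at $\{c:v(c)=1\}$. We write $M_O=M\otimes_VO$.

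A graded $V$-module is called *torsion-free* if the nonzero homogeneous elements of $V$ act injectively on it.

**Lemma 4.** *(a) A torsion-free graded $V$-module is flat.*

*(b) A graded $V[T]$-module $M$ is finite if $M_O$ is finite over $O[T]$.*

*(c) A graded submodule $M'$ of a finite graded $V[T]$-module $M$ is finite if $M/M'$ is torsion-free.*

*Proof.* (a) A homogeneous linear relation can be divided by its largest coefficient. So a minimal homogeneous generating set of a finitely generated graded submodule is a basis.

(b) It suffices to show that $M_O=0$ implies $M=0$. Suppose that $cm=0$ with $m$ homogeneous and $v(c)=1$. Every homogeneous component of $c$ kills $m$, and one of them is a unit.

(c) This follows from (a), (b) and (I4). ∎

The next lemma is standard.

**Lemma 5.** *Let $M$ be a finite extension of a defectless field $(E',v)$. Put $\|f\|=\max_iw_i(f)$, where the $w_i$ are the extensions of $v$. Then $M$ has a basis $(e_j)$ that is orthogonal: $\|\sum b_je_j\|=\max v(b_j)\|e_j\|$.*

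*Proof.* The ring $\mathcal O=\{\|f\|\le1\}$ is semilocal, and its localizations at its maximal ideals are the valuation rings of the $w_i$ [Bou, §7, no. 1]. Given $x\ne0$, write $w_i(x)^n=v(c)$ with $c\in E'$. Choose $y\in\mathcal O$ with $w_i(y)=1$ and $yx^n/c\in\mathcal O$. Then $\|xy\|=w_i(xy)=w_i(x)$.

So we can represent the cosets in $w_i(M^\times)/v(E'^\times)$ by elements $x_{ia}$ with $\|x_{ia}\|=w_i(x_{ia})$. By the Chinese remainder theorem, choose $y_{ib}\in\mathcal O$ reducing to a basis of the residue extension at $w_i$ and to $0$ at the other valuations.

For fixed $i$, the products $x_{ia}y_{ib}$ are orthogonal for $w_i$, and they attain their norm only at $w_i$. Hence all these products together are orthogonal for $\|\cdot\|$. There are $[M:E']$ of them. ∎

We now adapt Grauert and Remmert's deduction of finiteness from stability.

**Proposition 6.** *Let $N$ be a reduced finite graded $F[T]$-algebra. The integral closure $R$ of $V[T]$ in $N$ is finite over $V[T]$.*

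*Proof.* **Reductions.** The ring $N$ embeds in the noetherian ring $N\otimes_FE$, so it has finitely many minimal primes $\mathfrak q_i$. Let $R_i$ be the integral closure of $V[T]$ in $N/\mathfrak q_i$. Then $R=N\cap\prod R_i$, so $(\prod R_i)/R$ is torsion-free. By Lemma 4(c), we may assume that $N$ is a domain.

Since $FR=N$, we can complete the images of the $T_i$ to a finite homogeneous family $t$ in $R$ with $N=F[t]$. It suffices to show that $R$ is finite over $P=V[t]$.

Let $Z$ be a variable of degree $1$, and consider $V[Z,Zt]\subset F[Z,Zt]\subset N[Z]$. For $f\in R$ and large $j$, the element $Z^jf$ lies in the second ring and is integral over the first. So $Z\mapsto1$ maps the integral closure for this new pair onto $R$. We may therefore assume that $P$ and $N$ carry a second grading, by *weight*, in which $F$ has weight $0$ and the $t_i$ have weight $1$.

**The norm.** Let $\mathfrak m$ be the maximal ideal of $O$. Choose weight-homogeneous $u_1,\dots,u_d\in P$ giving a Noether normalization of $P_O/\mathfrak mP_O$. By Nakayama's lemma in each weight, $P_O$ is finite over $O[u]$. The $u_i$ are algebraically independent over $E$, since a relation could be scaled and reduced modulo $\mathfrak m$.

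Give $E(u)$ the Gauss valuation $v$ with radii $1$. Give its finite extension $M=\operatorname{Frac}N$ the norm $\|f\|=\max_ww(f)$, where $w$ runs over the extensions of $v$. If $Z^e+b_1Z^{e-1}+\dots+b_e$ is the characteristic polynomial of $f$, then $\|f\|=\max v(b_i)^{1/i}\in v(F)$. For $f\in N_O$, the $b_i$ lie in the normal ring $E[u]$. Therefore
$$R_O=\{f\in N_O:\|f\|\le1\}.$$

If $f\in N$ and $\|f\|\le1$, then $cf\in R$ for some $c\in V$ with $v(c)=1$. As $R$ is graded, $w^*(f)=w^*(cf)\le1$ for every $w$. By scaling, we obtain
$$\|f\|=\max_{\gamma\in\Gamma}\|f_\gamma\|\qquad(f\in N).\tag{1}$$

**An orthonormal basis.** To apply (I1) we pass to a finitely generated field. Let $\Gamma_0\subset\Gamma$ be generated by the degrees of the $t_i$ and of the homogeneous components of the $u_i$. Let $F_0\subset F$ and $N_0\subset N$ be the parts with degrees in $\Gamma_0$. Then $F_0$ is a Laurent polynomial ring over $\ell$ in finitely many homogeneous variables. So $E'=\operatorname{Frac}F_0[u]$ is defectless by (I1).

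Choose one homogeneous unit $c_\alpha$ of $F$ for each class modulo $\Gamma_0$ of degrees occurring in $F$. Then
$$F[u]=\bigoplus c_\alpha F_0[u],\qquad N=\bigoplus c_\alpha N_0,$$
and these sums are orthogonal by (1). In particular $M=M_0\otimes_{E'}E(u)$, where $M_0=N_0\otimes_{F_0[u]}E'$ is a finite field extension of $E'$. Comparing characteristic polynomials shows that the norm of Lemma 5 on $M_0$ is the restriction of $\|\cdot\|$.

Take an orthogonal basis $(e_j)$ of $M_0$, scaled to lie in $N_0$. For $b_j=\sum_\alpha c_\alpha b_{j\alpha}\in F[u]$ we have
$$\Big\|\sum_j b_je_j\Big\|=\max_\alpha v(c_\alpha)\Big\|\sum_jb_{j\alpha}e_j\Big\|=\max_jv(b_j)\|e_j\|.$$
So $(e_j)$ is an orthogonal basis of $M$ over $E(u)$. Divide it by a common denominator so that $N_O\subset\bigoplus E[u]e_j$, and then rescale by elements of $F$ so that $\|e_j\|=1$.

Now $R_O=N_O\cap\bigoplus O[u]e_j$. This is a submodule of $\bigoplus O[u]e_j$ whose quotient has no $O$-torsion, so it is finite over $O[u]$ by (I4). Lemma 4(b) concludes the proof. ∎

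**Proposition 7.** *Suppose that $V$ has finitely many homogeneous primes. Let $R=V[T]/(\alpha_1,\dots,\alpha_m)$, with the $\alpha_i$ homogeneous, be reduced, torsion-free and integrally closed in $R\otimes_VF$. Then there is a finitely generated graded subring $V_0\subset V$, containing the coefficients of the $\alpha_i$, such that $\operatorname{Spec}V_0[T]/(\alpha)\to\operatorname{Spec}V_0$ is split.*

*Proof.* The scheme $Z=\operatorname{Spec}R$ is flat over $V$ by Lemma 4(a). Let $0=\mathfrak p_0\subsetneq\dots\subsetneq\mathfrak p_h$ be the homogeneous primes of $V$. Let $F_i$ be obtained from $V/\mathfrak p_i$ by inverting the nonzero homogeneous elements. Then $\operatorname{Spec}V$ is partitioned into the sets $S_i=\operatorname{Spec}F_i=\{\mathfrak q:\mathfrak q^*=\mathfrak p_i\}$. Put
$$R_i=R/\mathfrak p_iR\ \subset\ N_i=R\otimes_VF_i.$$

**Fibres.** Let $f\in R$ be nonzero and homogeneous with $f^n\in\mathfrak p_iR$. Then $f^n\in cR$ for some nonzero homogeneous $c\in\mathfrak p_i$. The element $f/c^{1/n}$ is integral over $R$, so $f\in\mathfrak p_iR$. Thus $R_i$ and $N_i$ are reduced.

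The degree $1$ part $\ell_i$ of $F_i$ is the residue field of a valuation ring of $\ell$, so it is algebraically closed. The degrees occurring in $F_i$ form a divisible group, which has a complement in $\Gamma$. Let $N_i'$ be the part of $N_i$ with degrees in that complement. It is a reduced $\ell_i$-algebra of finite type, and $N_i=N'_i\otimes_{\ell_i}F_i$.

Every fibre of $Z$ over $S_i$ is therefore a scalar extension of $\operatorname{Spec}N_i'$, and so is geometrically reduced. For each irreducible component of each $\operatorname{Spec}N_i'$, choose a nonzero function vanishing on the other components. Up to a unit of $F_i$, it lifts to $R$. We obtain a finite set $G\subset R$ such that, in every fibre $Z_s$, the geometrically irreducible sets among the $D(g)_s$, $g\in G$, have dense union.

**Connected components.** Let $R'$ be the localization of $R$ at the homogeneous elements of $V\setminus\mathfrak p_i$. Since $V$ is a graded valuation ring, $\mathfrak p_iR'=\mathfrak p_iR$. If $e\in R'$ lifts an idempotent of $N_i$, then $e^2-e\in R$, so $e\in R$. Hence $R_i$, $N_i$ and $N'_i$ have the same idempotents. It follows that $Z^i=\operatorname{Spec}R_i$ has finitely many connected components, and each meets each fibre over $S_i$ in one geometrically connected component.

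Given $y\in Z$, let $W^i$ be the connected component of $y$ in $Z^i$, or $\emptyset$ if $y\notin Z^i$. Then $W^0\supset W^1\supset\cdots$. As in [Duc19, §1], we assemble these into an open neighbourhood of $y$:
$$\Omega=Z\setminus\bigcup_i(Z^i\setminus W^i).$$
Over $S_i$ it coincides with $W^i$. It is quasi-compact, because for $i>0$ the set $Z^i$ is the zero locus of any homogeneous element of $\mathfrak p_i\setminus\mathfrak p_{i-1}$. Only finitely many sets $\Omega_j$ arise in this way.

**Descent.** The $\alpha_i$, $G$ and the $\Omega_j$ are defined over every sufficiently large $V_0$. Consider the following conditions on a point $s\in\operatorname{Spec}V_0$:

- the fibre at $s$ is geometrically reduced;
- the geometrically irreducible sets among the $D(g)_s$ have dense union;
- the $\Omega_{j,s}$ cover the fibre, are closed in it, and are empty or geometrically connected.

These conditions are constructible by (I5), are insensitive to field extension, and hold everywhere over $V$. The loci where they fail form an inverse system of compact Hausdorff spaces, for the constructible topology, with empty limit. So they are empty for large $V_0$. Flatness also holds for large $V_0$ by (I5). Together these properties give (S1)–(S3). ∎

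## 5. Charts along an ultrafilter

Return to the setting of the theorem. Call an affinoid $U\to X$ *permitted* if
$$A_U=A_{U'}[Z_1,\dots,Z_e]/(Z_i^{q_i}-g_i)_i,$$
where $U'$ is a $\Gamma$-strict affinoid space quasi-étale over $X$, the $g_i$ lie in $A_{U'}$, and the $q_i$ are powers of the characteristic exponent of $k$. We require $U=U'$ if no $\mathscr H(x)$ is trivially valued. Permitted morphisms satisfy conditions 2 and 3 of the theorem.

They are stable under fibre products over $X$. They are also stable under passing to $\{|f|\le\gamma\}$ or $\{|f|\ge\gamma\}$, for $f\in A_U$ and $\gamma$ in the dense group $(|k^\times|\Gamma)^{\mathbf Q}$, because a power of $f$ lies in $A_{U'}$.

Fix an ultrafilter $\omega$ on the *set* $X$. "Almost all" refers to $\omega$. For $z\in X$, let $H_z$ be a completed algebraic closure of $\mathscr H(z)$. The ultraproduct of the $H_z$ is an algebraically closed field. Its elements $c=(c_z)$ with $|c|:=\lim_\omega|c_z|<\infty$ form a valuation ring $\mathbb B$, with maximal ideal $\{|c|=0\}$. The residue field of $\mathbb B$ is algebraically closed and carries the absolute value $|\cdot|$.

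The map $f\mapsto(f(z))_z$ induces a bounded character $\chi$ of $A$ with values in this residue field, and hence a point $x\in X$. Let $K_0$ be the algebraic closure of $\kappa=\operatorname{Frac}\chi(A)$ in the residue field. Its completion $K$ is a completed algebraic closure of $\mathscr H(x)$. Put $F=\widetilde K$.

Every element of $F$ of degree $\gamma$ is represented by some $c\in\mathbb B$ with $|c|\le\gamma$. Declare that it lies in $V$ if
$$|c_z|\le\gamma\quad\text{for almost all }z.$$
This does not depend on the representative, since the condition is automatic when $|c|<\gamma$. We obtain a graded subring $V\subset F$ containing $\tilde k$.

**Lemma 8.** *$V$ is a graded valuation ring with finitely many homogeneous primes.*

*Proof.* Either $|c_z|\le\gamma$ for almost all $z$, or $|c_z^{-1}|\le\gamma^{-1}$ for almost all $z$. This proves the first assertion.

The homogeneous primes form a chain. Given $\mathfrak p_0\subsetneq\dots\subsetneq\mathfrak p_h$, choose homogeneous $\nu_i\in\mathfrak p_i\setminus\mathfrak p_{i-1}$. Distinct monomials in the $\nu_i$ have distinct valuations. So the $\nu_i$ are algebraically independent over $\tilde k$, and any lifts of them to $K$ are algebraically independent over $k$. But $A$ is topologically finitely generated, so $K$ has a dense subfield of finite transcendence degree over $k$. This bounds $h$. ∎

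A *chart* is a permitted $U\to X$ together with bounded $A$-homomorphisms $s_z:A_U\to H_z$ for almost all $z$. The space $X$ is itself a chart, and **the image in $X$ of any chart belongs to $\omega$**.

The $s_z$ define a character of $A_U$ extending $\chi$, still written $\chi$, and hence a point $x_U\in U$. This character takes values in $K$, because $\mathscr H(x_U)$ is finite over $\mathscr H(x)$. By the definition of $V$, it induces $\tilde\chi:\widetilde{A_U}\to V$.

A *refinement* of $U$ is a chart with an $X$-morphism to $U$ compatible with almost all $s_z$. Refinement does not increase spectral seminorms, and it preserves identities in $\widetilde{A_U}$.

**Lemma 9.** *Starting from any chart, each of the following can be achieved by refinement.*

*(a) The chart maps into a given neighbourhood of $x_U$.*

*(b) A given element of $K$ is within a given $\epsilon>0$ of $\chi(A_U)$.*

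*(c) For a given finitely generated graded subring $V_0\subset V$, there is a graded ring map $\iota:V_0\to\widetilde{A_U}$ such that $\tilde\chi\circ\iota$ is the inclusion.*

*Proof.* (a) The neighbourhood contains a domain defined by finitely many inequalities $|f|\le\gamma$ or $|f|\ge\gamma$ as above, all strict at $x_U$. They hold at $s_z$ for almost all $z$.

(b) We may assume that the given element $c$ lies in $K_0$. If $\mathscr H(x)$ is nontrivially valued, we may also assume that $c$ is separable over $\kappa$, since the separable closure is then dense.

Let $q$ be the least power of the characteristic exponent such that $c^q$ is separable. For some $g\in A$ with $\chi(g)\ne0$, the minimal polynomial of $c^q$ lifts to a monic $P\in A[1/g][Z]$ with invertible discriminant. Let $X_0=\{|g|\ge\delta\}$, with $\delta<|\chi(g)|$ in $(|k^\times|\Gamma)^{\mathbf Q}$. Then $A_{X_0}[Z]/(P(Z^q))$ defines a permitted morphism.

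The polynomial $P(Z^q)$ splits into linear factors over $\mathbb B$, so one of its roots $(c_z)$ reduces to $c$. The maps $Z\mapsto c_z$ define a chart with $\chi(Z)=c$. Take its fibre product with $U$.

(c) By (b), after refinement a given homogeneous element of $V$ has the form $[\chi(f)]_\gamma$. Then $|s_z(f)|\le\gamma$ for almost all $z$. So $\{|f|\le\gamma\}$ is a refinement, and on it the element lifts to $[f]_\gamma$. In this way we lift finitely many homogeneous generators of $V_0$.

Each of the finitely many homogeneous relations defining $V_0$ gives a class $[g]_\gamma$ with $|g(x_U)|<\gamma$. By (a), refine so that $|g|<\gamma$ everywhere. The class then vanishes. ∎

For $r\in\Gamma^n$, put $D=A_U\{T/r\}$ and $D_K=K\{T/r\}$. Fix weights in $\Gamma^m$. For a submodule $M\subset D^m$, let $M_K\subset D_K^m$ be the submodule generated by $\chi(M)$. Under refinement we replace $M$ by the submodule that its image generates. This does not change $M_K$.

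**Lemma 10.** *Let $\iota$ be as in Lemma 9(c). Let $\mu\in V_0[T]^m$ be homogeneous of degree $\gamma$ and lie in $\widetilde{M_K}$. After refinement, there is $a\in M$ with $\|a\|\le\gamma$ and $[a]_\gamma=\iota(\mu)$.*

*Proof.* Write $\mu=[\sum b_j\chi(m_j)]_\gamma$ with $b_j\in D_K$ and $m_j\in M$. Approximate the $b_j$ by polynomials, and their coefficients by Lemma 9(b). This gives $a\in M$ with $[\chi(a)]_\gamma=\mu$.

Let $a'\in D^m$ represent $\iota(\mu)$. Every term of $a-a'$ has norm $<\gamma$ at $x_U$, and all but finitely many have norm $<\gamma$ on all of $U$. By Lemma 9(a), we can refine so that $\|a-a'\|<\gamma$. ∎

## 6. Proof of the theorem

Call a permitted $U\to X$ *good* if $B_U$ has a $\Gamma$-sympathique presentation over $A_U$. If no finite family of good morphisms covers $X$, then some ultrafilter $\omega$ contains the complement of the image of every good morphism. But the image of a chart belongs to $\omega$. **So it suffices to construct a good chart for an arbitrary $\omega$.**

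Start with $U=X$ and an admissible surjection $\phi:D=A_U\{T/r\}\to B_U$ with $r\in\Gamma^n$. We refine $U$ finitely many times, keeping the notation. The algebra $C=B\hat\otimes_AK$ is reduced by hypothesis and does not depend on the chart. We also write $\chi$ for $B_U\to C$, and $\phi_K:D_K\to C$ for the induced surjection.

**Step 1: add generators.** Let $R$ be the integral closure of $V[T]$ in $\widetilde C$. It is finite over $V[T]$ by Propositions 3 and 6, and $FR=\widetilde C$. Choose finitely many homogeneous module generators of $R$, and let $\beta$, of degree $\gamma$, be one of them.

By Lemma 9(b), we may assume that $\beta=[\chi(g)]_\gamma$ for some $g\in B_U$. By Lemma 9(c), we can lift the coefficients of a homogeneous integral equation for $\beta$ over $V[T]$. This gives $b_1,\dots,b_e\in D$ with $\|b_i\|\le\gamma^i$ such that
$$h=g^e+\phi(b_1)g^{e-1}+\dots+\phi(b_e)$$
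satisfies $\|\chi(h)\|<\gamma^e$.

The image in $U$ of the compact set $\{|h|\ge\gamma^e\}\subset\mathscr M(B_U)$ thus misses $x_U$. By Lemma 9(a), we may assume that this set is empty. The ultrametric inequality then gives $\|g\|\le\gamma$. So we can extend $\phi$ by a new variable of radius $\gamma$ mapping to $g$, and it remains an admissible surjection.

Do this for each generator, and let $T$ now denote all the variables. Then $\tilde\phi_K$ maps $V[T]$ onto $R$, and $F[T]$ onto $\widetilde C$. Put $I=\ker\phi$ and $J=\ker\phi_K=I_K$. Proposition 3 gives $\widetilde J=\ker\tilde\phi_K$.

**Step 2: lift the equations.** By Lemma 4(c), the kernel of $V[T]\to R$ has finitely many nonzero homogeneous generators $\alpha_1,\dots,\alpha_m$. Since $R$ is torsion-free, we may divide each by its largest coefficient. So each $\alpha_i$ has a coefficient equal to $1$. Let $\rho_i\in\Gamma$ be its degree.

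Lemma 8 and Proposition 7 give a noetherian graded subring $V_0\subset V$, finitely generated as a ring, over which $R_0=V_0[T]/(\alpha)$ is split. By Lemmas 9(c) and 10, after refinement we have $\iota:V_0\to\widetilde{A_U}$ and elements $a_i\in I$ with
$$\|a_i\|\le\rho_i,\qquad[a_i]_{\rho_i}=\iota(\alpha_i).$$
The reductions of the $\chi(a_i)$ are the $\alpha_i$, which generate $\widetilde J$. By Lemma 2(a), the $\chi(a_i)$ strongly generate $J$.

**Step 3: lift the relations.** This is the only step that uses the flatness of $Y\to X$. We claim that, for every chart,
$$I\otimes_DD_K\xrightarrow{\ \sim\ }J.\tag{2}$$
The ring $D'=D\hat\otimes_kK$ is flat over $D$ [Ber93, Lemma 2.1.2], so the sequence
$$0\to I\otimes_DD'\to D'\to B_U\hat\otimes_kK\to0$$
is exact. By (F), it stays exact modulo the kernel of the surjection $A_U\hat\otimes_kK\to K$ given by $\chi$. This proves (2).

By (2), the finite $D$-module $I/(a_1,\dots,a_m)$ vanishes after tensoring with $D_K$. Its support is therefore a compact subset of $\mathscr M(D)$ whose image in $U$ misses $x_U$. By Lemma 9(a), we may assume that $I=(a_1,\dots,a_m)$.

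Now tensor the exact sequence $\operatorname{Syz}(a)\to D^m\to I\to0$ with $D_K$. Using (2) again, we get
$$\operatorname{Syz}(a)_K=\operatorname{Syz}(\chi(a)).$$
Let $\sigma_1,\dots,\sigma_l$ be homogeneous generators, of degrees $\gamma_j$, of the syzygies of $\alpha$ over the noetherian ring $V_0[T]$. By Lemma 2(b), they lie in the reduction of $\operatorname{Syz}(\chi(a))$. So Lemma 10 gives, after refinement, elements $\tau_j\in\operatorname{Syz}(a)$ with
$$\|\tau_j\|\le\gamma_j,\qquad[\tau_j]_{\gamma_j}=\iota(\sigma_j).$$

**Step 4: the presentation $B_U=D/(a_1,\dots,a_m)$ is $\Gamma$-sympathique.** Let $z$ be any point of $U$, and consider the composite $V_0\to\widetilde{A_U}\to\widetilde{\mathscr H(z)}$.

The class $[a_i(z)]_{\rho_i}$ is the image of $\alpha_i$. It has a coefficient equal to $1$, so $\|a_i(z)\|=\rho_i$. This proves (P1).

Since $R_0$ is flat over $V_0$, the exact sequence
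$$V_0[T]^l\xrightarrow{\ \sigma\ }V_0[T]^m\xrightarrow{\ \alpha\ }V_0[T]\to R_0\to0$$
stays exact after tensoring with $\widetilde{\mathscr H(z)}$. So the images of the $\sigma_j$ generate the syzygies of the reductions of the $a_i(z)$. These images lift to the syzygies $\tau_j(z)$ of the $a_i(z)$. Lemma 2(b) proves (P2).

Finally, $\widetilde{A_U}[T]/(\tilde a_1,\dots,\tilde a_m)=R_0\otimes_{V_0}\widetilde{A_U}$ is split over $\widetilde{A_U}$ by base change. Lemma 1 proves (P3).

The chart $U$ is therefore good, and the theorem follows. ∎
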